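\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\anf}{\triangleleft}
\newcommand{\ang}{\triangleright}
\newcommand{\mn}{\par\medskip\noindent}
\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\hfill$\Box$}

\begin{document}

\begin{center}
{\bf\Large Self-adjoint Representations of the Cross Product\\[4pt]
Algebras of $q$-Deformed Compact Lie Groups}
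\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
{\bf Abstract:} Let $G$ be a simply connected compact semisimple Lie group and $0<q<1$. The $\ast$-representations of $\cO(G_q)\rtimes\U_q(\g)$ in which one explicit element $\Theta$ is essentially self-adjoint are classified without assuming integrability. Each has a unique self-adjoint extension, and the irreducible self-adjoint ones are labeled by the real characters of the weight lattice modulo the integral ones. Consequently, the Heisenberg representation is characterized by conditions on a commutative subalgebra alone. For every $G$, an example shows that both results fail without the assumption on $\Theta$, even for self-adjoint representations with integral weights.

\section{Introduction}

Let $\U=\U_q(\g)$ and $\A=\cO(G_q)$ be the quantized enveloping algebra and the coordinate algebra of a simply connected compact semisimple Lie group $G$ of rank $r\ge1$. The cross product $\X=\A\rtimes\U$ is the $\ast$-algebra of differential operators on $G_q$. Its natural action on $L^2(G_q)$ is the Heisenberg representation $\pi_h$. A closed $\ast$-representation of $\X$ is called integrable if its restriction to $\U$ is a direct sum of finite dimensional representations of type~1.

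For $G=SU(2)$, Schm\"udgen and Wagner proved that every integrable representation is a direct sum of copies of $\pi_h$ ([SW1], Theorem 5.5). They later extended this to all compact quantum groups by means of Hopf modules ([SW3], Proposition 1.2). In both results all of $\U$ is assumed to act integrably. For $SU(2)$ they also found a series $(I)_{H,\epsilon}$ which contains non-integrable representations ([SW1], Subsection 6.2). It is derived under regularity assumptions that are added during the computation. Further algebras of rank one are treated in this way in [SW2] and [SW3]. We know of no earlier classification beyond the integrable case in higher rank.

In this paper we treat all groups $G$ under a single hypothesis. The Cartan elements $K_\mu$, $\mu$ in the weight lattice $P$, act on $\A$ from the left. The right action of $K_{2\rho}$ on $\A$ is also given by an element of $\X$, which we denote by $\Gamma$. With the fundamental weights $\omega_i$, put
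\begin{equation}\label{theta}
\Theta=\Gamma+\sum_{i=1}^r\,(K_{2\omega_i}+K_{-2\omega_i}).
\end{equation}
We call a $\ast$-representation $\pi$ of $\X$ {\it well-behaved} if $\pi(\Theta)$ is essentially self-adjoint. No other assumption is made on $\pi$ or on its domain.

We prove (Theorem 4.2) that a well-behaved representation has a largest extension in its Hilbert space. This extension is self-adjoint and belongs to an explicit series $\pi_H$. The irreducible members of the series are labeled by
$$
{\rm Hom}(P,\R^\times)/q^P,
$$
a union of $2^r$ tori of dimension $r$. The trivial class gives $\pi_h$, and all other classes give self-adjoint representations that are not integrable. For $SU(2)$ this is the parameter set of the series $(I)_{H,\epsilon}$.

From this we derive a stronger uniqueness theorem for $\pi_h$ (Theorem 4.3). For instance, if the domain of $\pi$ is spanned by vectors of integral weight and $\pi(\Gamma)$ is essentially self-adjoint, then $\pi$ extends in the same Hilbert space to a direct sum of Heisenberg representations. Thus integrability for the left and right actions of the maximal torus $T$ forces integrability for $G_q$. The analogous statement for $q=1$ is false, since differential operators act on $C_0^\infty(O)\subseteq L^2(O)$ for every open $T{\times}T$-invariant subset $O$ of $G$.

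One may ask whether the hypothesis is automatic for self-adjoint representations, at least when the weights are integral. We show that it is not, for any $G$ (Theorem 5.1).

Several of our tools have earlier sources. The normal elements $a_\lambda$ of Section 2 are those of Soibelman (see [KoS]). De Commer and Neshveyev [DN] showed that the action of $\U$ on a quantum flag manifold becomes inner on the big cell. Formula (\ref{inner}) and the first relation in (\ref{boson}) below are variants of their results. Decoupling of cross relations is used in [F] and [SW3], and the passage between left and right invariant operators is familiar from [AF]. The relations (\ref{boson}) are Kashiwara's $q$-boson relations [K]. Controlling a representation by one dominating operator is an idea of Nelson [N]. The series $\pi_H$ may be viewed as a $q$-analog of the Aharonov--Bohm representations of the canonical commutation relations [R].

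The paper is arranged as follows. Section 2 contains the algebraic facts about $\X$ and Section 3 the operator-theoretic preliminaries. The classification and the uniqueness theorem are proved in Section 4, and the counterexample is constructed in Section 5.

We fix some terminology (see [S]). Inner products are linear in the first variable. A $\ast$-representation $\pi$ acts on a dense invariant domain $\D(\pi)$ of a Hilbert space. Its adjoint is the homomorphism $\pi^*(X)=\pi(X^*)^*\lceil\D(\pi^*)$ on $\D(\pi^*)=\cap_X\D(\pi(X)^*)$, and $\pi$ is {\it self-adjoint} if $\pi=\pi^*$. We use the following elementary facts without comment.
\begin{itemize}
\item A subspace lies in $\D(\pi^*)$ if it is contained in $\D(\pi(X)^*)$ and invariant under $\pi(X)^*$ for all $X$ in a set of algebra generators.
\item If $\la\pi^*(X)v,w\ra=\la v,\pi^*(X^*)w\ra$ on $\D(\pi^*)$ for all generators $X$, then $\pi^*$ is a self-adjoint $\ast$-representation.
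\item A self-adjoint representation has no proper extension to a $\ast$-rep\-re\-sen\-ta\-tion in the same Hilbert space.
\end{itemize}
A vector $v$ is {\it bounded} for an operator $B$ if $\|B^kv\|\le C^{k+1}$ for some $C$ and all $k$. For self-adjoint $B$ this means that $v$ has compact spectral support. We omit the symbol of a representation when it is clear from the context.

\section{The cross product $\ast$-algebra $\cO(G_q)\rtimes\U_q(\g)$}

\subsection{$\U_q(\g)$ and $\cO(G_q)$}

Let $\alpha_i$ be the simple roots, with $(\alpha_i,\alpha_i)=2d_i$ and $d_i\in\{1,2,3\}$. Let $w_0$ be the longest element of the Weyl group, $P_+$ the set of dominant weights, and
$$
\rho=\omega_1+\dots+\omega_r,\qquad q_i=q^{d_i}=q^{(\rho,\alpha_i)},\qquad \kappa_i=q_i^{-1}-q_i .
$$
The algebra $\U$ has generators $E_i,F_i$ and $K_\mu$, $\mu\in P$. We write $K_i=K_{\alpha_i}$. The relations are the quantum Serre relations, $K_0=1$, $K_\mu K_\nu=K_{\mu+\nu}$, and
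\begin{gather*}
K_\mu E_i=q^{(\mu,\alpha_i)}E_iK_\mu,\qquad K_\mu F_i=q^{-(\mu,\alpha_i)}F_iK_\mu,\\
E_iF_j-F_jE_i=\delta_{ij}\kappa_i^{-1}(K_i^{-1}-K_i).
\end{gather*}
The $K_\mu$ are hermitian and group-like, $F_i^*=E_iK_i^{-1}$, and
$$
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i .
$$

For $\lambda\in P_+$ let $V_\lambda$ be the irreducible $\ast$-representation of highest weight $\lambda$, with unit vectors $v_\lambda$ of highest and $\xi_\lambda$ of lowest weight. The Hopf $\ast$-algebra $\A$ is spanned by the matrix elements $c_{\xi,\eta}(f)=\la f\eta,\xi\ra$ of the $V_\lambda$. It carries the commuting actions $f\ang c_{\xi,\eta}=c_{\xi,f\eta}$ and $c_{\xi,\eta}\anf f=c_{f^*\xi,\eta}$. We call $y\in\A$ {\it homogeneous of weight} $(\nu',\nu)$ if $y\anf K_\mu=q^{(\mu,\nu')}y$ and $K_\mu\ang y=q^{(\mu,\nu)}y$. Then $y^*$ has weight $(-\nu',-\nu)$. Put
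$$
c_\eta=c_{\xi_\lambda,\eta}\ \ (\eta\in V_\lambda),\qquad a_\lambda=c_{v_\lambda},\qquad a=a_\rho,\qquad b_i=F_i\ang a,\qquad \tau=a^*a .
$$
We choose the phases of the $\xi_\lambda$ such that $a_\lambda a_\mu=a_{\lambda+\mu}$. We need the following standard facts (see [Jo], Chapter 9, [KoS], Chapter 3, and [KS], Chapters 8 and 11).

\sn (F1) $\A$ has no zero divisors, separates the points of $\U$, and is generated as a $\ast$-algebra by the elements $c_\eta$, $\eta\in V_\lambda$, $\lambda\in P_+$.

\sn (F2) The matrix elements for an orthonormal basis of $V_\lambda$ form a unitary matrix. In particular, $\sum_\eta c_\eta c_\eta^*=1$ when $\eta$ runs through such a basis, and $\A$ acts by bounded operators in each $\ast$-representation.

\sn (F3) The Haar state $h$ is faithful and invariant under both actions. For homogeneous $y$ there is $m>0$ such that $h(zy)=m\,h(yz)$ for all $z\in\A$.

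\sn (F4) On $V_\lambda\otimes V_\mu$ we have $\Delta^{\rm op}(f)=R\Delta(f)R^{-1}$, where
$$
R^{-1}(\eta\otimes\eta')=q^{-({\rm wt}\,\eta,\,{\rm wt}\,\eta')}\sum\nolimits_k e_k\eta\otimes f_k\eta' .
$$
Here $\sum_k e_k\otimes f_k=1\otimes1+\sum_i\kappa_iE_i\otimes F_i+\dots$, and in the omitted terms $e_k$ and $f_k$ are homogeneous polynomials of degree at least two in the $E_i$ and the $F_i$, respectively, of opposite weights.

\sn
The $\ast$-algebra $\X=\A\rtimes\U$ is generated by $\A$ and $\U$ with the cross relations $fy=(f_{(1)}\ang y)f_{(2)}$. Thus
\begin{equation}\label{cross}
E_iy=yE_i+(E_i\ang y)K_i,\qquad F_iy=F_i\ang y+(K_i^{-1}\ang y)F_i .
\end{equation}
For $SU(2)$ it is isomorphic to the right cross product of [SW1], by Lemma 3.1 there. The algebra $\X$ acts on $\A$ by left multiplication and by $\ang$. This is a $\ast$-representation for the inner product $\la y,z\ra=h(z^*y)$, and its closure on the completion $L^2(G_q)$ is $\pi_h$.

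The representation $\pi_h$ is self-adjoint. Indeed, for $v\in\D(\pi_h^*)$ the partial sums of the Peter--Weyl expansion of $v$ converge in the graph norm of each $f\in\U$, hence of each $yf$ with $y\in\A$.

\subsection{The element $\Gamma$}

\noindent{\bf Lemma 2.1} (i) {\it The action of $\X$ on $\A$ is faithful.}\\
(ii) {\it If $y\in\A$ has weight $(\nu',\nu)$, then $a_\lambda y=q^{(\lambda,\nu)-(w_0\lambda,\nu')}ya_\lambda$, and the same relation holds with $a_\lambda^*$ in place of $a_\lambda$. In particular, all $a_\lambda$ and $a_\mu^*$ commute.}\\
(iii) {\it For $\eta\in V_\rho$ there is $Z_\eta\in\X$ acting on $\A$ by $y\mapsto(y\anf K_\rho)c_\eta$. We have}
$$
Z_0:=Z_{v_\rho}=aK_{-\rho},\qquad Z_i:=Z_{F_iv_\rho}=(b_i+\kappa_iaF_i)K_iK_{-\rho}.
$$
(iv) {\it Let $\eta$ run through an orthonormal basis of weight vectors of $V_\rho$. There are numbers $m_\eta>0$ such that
\begin{equation}\label{gamma}
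\Gamma:=\sum\nolimits_\eta m_\eta Z_\eta^*Z_\eta
\end{equation}
acts on $\A$ by $y\mapsto y\anf K_{2\rho}$. The element $\Gamma$ commutes with $\U$ and satisfies $\Gamma y=(y\anf K_{2\rho})\Gamma$ for $y\in\A$.}

\mn
{\bf Proof.} (i): If $\sum_kz_kg_k$ acts as zero, where $z_k\in\A$ and $g_k\in\U$, then
$0=\sum_kz_k(g_k\ang y_{(2)})S^{-1}(y_{(1)})=\sum_ky(g_k)z_k$ for all $y\in\A$. Now apply (F1).

(ii) and (iii): Let $y=c_{\xi',\eta'}$ have weight $(\nu',\nu)$ and let $\eta\in V_\lambda$ be a weight vector. By (F4),
$$
(yc_\eta)(f)=\la\Delta(f)R^{-1}(\eta\otimes\eta'),R^*(\xi_\lambda\otimes\xi')\ra .
$$
Since $\xi_\lambda$ has lowest weight, $R^*(\xi_\lambda\otimes\xi')=q^{(w_0\lambda,\nu')}\xi_\lambda\otimes\xi'$. Hence
$$
(y\anf K_{-w_0\lambda})\,c_\eta=\sum\nolimits_kc_{e_k\eta}\,(f_kK_{-{\rm wt}\,\eta}\ang y).
$$
For $\eta=v_\lambda$ this is the first relation in (ii). The second follows by applying the first to $y^*$ and taking adjoints. For $\lambda=\rho=-w_0\rho$ we obtain (iii).

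(iv): By (F3) we can choose $m_\eta>0$ with $m_\eta h(c_\eta^*z)=h(zc_\eta^*)$. Then (F2) gives
$$
\sum\nolimits_\eta m_\eta\la Z_\eta y,Z_\eta z\ra
=h\big((z\anf K_\rho)^*(y\anf K_\rho){\textstyle\sum_\eta}c_\eta c_\eta^*\big)
=\la y\anf K_{2\rho},z\ra .
$$
The commutation relations hold for the operators on $\A$, so they hold in $\X$ by (i). \ep

\sn
This completes the definition (\ref{theta}) of $\Theta$. Since homogeneous elements of $\A$ are eigenvectors of $\Theta$, the representation $\pi_h$ is well-behaved.

\subsection{A localization of the cross product algebra}

By (F1) and Lemma 2.1(ii), $\A$ embeds into the Ore localization $\hat\A=\A[\tau^{-1}]$. All $a_\lambda$ are invertible in $\hat\A$, and we define $a_\lambda$ for $\lambda\in P$ by multiplicativity. The Hopf algebra $\U$ is pointed and $K_\mu\ang\tau=\tau$. Hence the homomorphism $\A\to{\rm Hom}(\U,\hat\A)$ given by the action maps $\tau$ to a convolution invertible element ([M], Lemma 5.2.10). It therefore extends uniquely to $\hat\A$, which becomes a $\U$-module $\ast$-algebra. We put $\hat\X=\hat\A\rtimes\U\supseteq\X$ and define $x_i\in\hat\A$ and $t_i\in\hat\X$ by
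$$
x_i=a^{-1}b_i,\qquad t_i^*=q_i^{-1}(x_i+\kappa_iF_i)K_i .
$$
Then $x_i$ has weight $(0,-\alpha_i)$, and
\begin{gather}
K_\mu t_i=q^{(\mu,\alpha_i)}t_iK_\mu,\label{kt}\\
\kappa_iF_i=q_it_i^*K_i^{-1}-x_i,\qquad \kappa_iE_i=q_i^{-1}t_i-x_i^*K_i .\label{ef}
\end{gather}

\mn
{\bf Lemma 2.2} (i) {\it For $y\in\hat\A$,
\begin{equation}\label{inner}
\kappa_i\,F_i\ang y=(K_i^{-1}\ang y)x_i-x_iy .
\end{equation}
For each weight vector $\eta\in V_\lambda$ we have $c_\eta=a_\lambda p_\eta$, where $p_\eta$ is a homogeneous polynomial in $x_1,\dots,x_r$. The $\ast$-algebra $\hat\A$ is generated by the $x_i$ and the $a_\lambda$, $\lambda\in P$.}\\
(ii) {\it The elements $t_i,t_i^*$ commute with $\hat\A$, and $\Gamma$ commutes with $x_i$ and $t_i$.}\\
(iii) {\it We have}
\begin{equation}\label{boson}
x_ix_j^*-q^{-(\alpha_i,\alpha_j)}x_j^*x_i=\delta_{ij}\kappa_i,\qquad
t_it_j^*-q^{-(\alpha_i,\alpha_j)}t_j^*t_i=\delta_{ij}\kappa_i .
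\end{equation}
(iv) {\it $Z_i=Z_0t_i^*$ and $Z_i^*Z_i=q^{-2(\rho,\rho)}Z_iZ_i^*+q_i^2\kappa_iZ_0^*Z_0$ for $i=1,\dots,r$.}\\
(v) {\it There is an algebra grading $\hat\X=\oplus_{\mu\in P}\hat\X_\mu$ with $\hat\X_\mu^*=\hat\X_\mu$ in which $\hat\A$, $t_i$ and $t_i^*$ have degree $0$, $K_\mu$ has degree $\mu$, and $\Gamma$ has degree $-2\rho$.}

\mn
{\bf Proof.} (i): Let $z\in\A$ and $z'=K_{-\rho}\ang z$. The two formulas in Lemma 2.1(iii) give $z\anf K_\rho=az'a^{-1}$ and
$$
az'a^{-1}b_i=b_i(K_i\ang z')+\kappa_ia(F_iK_i\ang z').
$$
With $y=K_i\ang z'$ this is (\ref{inner}) on $\A$. Both sides of (\ref{inner}) obey the rule $\delta(yz)=\delta(y)z+(K_i^{-1}\ang y)\delta(z)$, so they agree on $\hat\A$. The formula for $c_\eta$ follows by induction from $c_{F_i\eta}=F_i\ang c_\eta$, and the last assertion follows from (F1).

(ii): By (\ref{cross}) and (\ref{inner}), $(x_i+\kappa_iF_i)y=(K_i^{-1}\ang y)(x_i+\kappa_iF_i)$. Hence $t_i^*$ commutes with $\hat\A$, and so does $t_i$. The assertion on $\Gamma$ follows from Lemma 2.1(iv).

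(iii): We have $E_i\ang a=0$ and $E_i\ang b_j=\delta_{ij}a$, so $E_i\ang x_j=\delta_{ij}$. Using (\ref{cross}), (\ref{ef}) and (ii) we get
$$
\delta_{ij}\kappa_iK_i=\kappa_i[E_i,x_j]=-[x_i^*K_i,x_j]=(x_jx_i^*-q^{-(\alpha_i,\alpha_j)}x_i^*x_j)K_i ,
$$
which is the first relation. Since $x_i^*K_i$ commutes with $t_j^*K_j^{-1}$, it follows that
\begin{equation}\label{comm}
\kappa_i\kappa_j[E_i,F_j]=q_i^{-1}q_j\,(t_it_j^*-q^{-(\alpha_i,\alpha_j)}t_j^*t_i)K_j^{-1}-\delta_{ij}\kappa_iK_i .
\end{equation}
Thus the second relation is equivalent to the defining relation for $[E_i,F_j]$.

(iv): The first equation follows from the definitions and (\ref{kt}). It gives $Z_i^*Z_i=q_i^2t_it_i^*Z_0^*Z_0$ and $Z_iZ_i^*=t_i^*t_iZ_0Z_0^*=q^{2(\rho,\rho)}t_i^*t_iZ_0^*Z_0$. Now use (\ref{boson}).

(v): The inner automorphisms given by the elements $a_\lambda^*a_\lambda^{-1}$ commute. They fix $\hat\A$, $t_i$ and $t_i^*$, and they multiply $K_\mu$ by $q^{2(\lambda,\mu)}$ and $\Gamma$ by $q^{-4(\lambda,\rho)}$. By (\ref{ef}), these elements generate $\hat\X$. Hence the joint eigenspaces define the required grading. \ep

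\section{Preliminaries on representations}

\subsection{Three auxiliary lemmas}

The first lemma needs no regularity assumption.

\mn
{\bf Lemma 3.1} {\it In every $\ast$-representation $\pi$ of $\X$, the bounded operator $\ov{\pi(\tau)}$ has trivial kernel.}

\mn
{\bf Proof.} Let $p$ be the projection onto $\ker\tau=\ker a$. By Lemma 2.1(ii), $p$ commutes with $\A$, and so $pa=0$. We show that $py=0$ implies $p(F_i\ang y)=0$ for homogeneous $y\in\A$. It then follows that $pc_\eta=0$ for all $\eta\in V_\rho$, and $p=0$ by (F2).

Put $g=K_iF_i$ and $\delta(z)=g\ang z$. Since $gz-zg=\delta(z)K_i$,
\begin{equation}\label{weak}
\la\delta(z)K_iv,w\ra=\la zv,g^*w\ra-\la zgv,w\ra,\qquad z\in\A,\ v,w\in\D(\pi).
\end{equation}
The element $s=y^*y$ has weight $(0,0)$, so $\delta$ obeys the ordinary Leibniz rule on polynomials in $s$. Further, $\delta(s)=c\,\delta(y^*)y+y^*\delta(y)$ with a number $c$. For $\varepsilon>0$ put $r_\varepsilon=\varepsilon(\varepsilon+s)^{-1}$. Fix $C>\varepsilon+\|s\|$ and let
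$$
\varphi_n=\varepsilon C^{-1}\sum\nolimits_{k=0}^n\big(1-C^{-1}(\varepsilon+s)\big)^k\in\A .
$$
Then $\varphi_n\to r_\varepsilon$ and $\delta(\varphi_n)\to-\varepsilon^{-1}r_\varepsilon\delta(s)r_\varepsilon$ in operator norm. Taking $z=y\varphi_n$ in (\ref{weak}) we obtain in the limit
$$
\la B_\varepsilon K_iv,w\ra=\la yr_\varepsilon v,g^*w\ra-\la yr_\varepsilon gv,w\ra ,
$$
where
$$
B_\varepsilon=\delta(y)r_\varepsilon-\varepsilon^{-1}yr_\varepsilon\big(c\,\delta(y^*)y+y^*\delta(y)\big)r_\varepsilon .
$$
We have $\|r_\varepsilon\|\le1$, $\|yr_\varepsilon\|\le\varepsilon^{1/2}$ and $\|yr_\varepsilon y^*\|\le\varepsilon$. Hence the $B_\varepsilon$ are uniformly bounded and, as $K_i\D(\pi)=\D(\pi)$, they tend weakly to $0$ for $\varepsilon\to0$. If $py=0$, then $pr_\varepsilon=p$ and so $pB_\varepsilon=p\,\delta(y)$ for all $\varepsilon$. Therefore $p\,\delta(y)=0$. \ep

\mn
{\bf Lemma 3.2} {\it Let $y_j,y_j^*$, $j=1,\dots,m$, be mutually adjoint operators mapping a pre-Hilbert space $\E$ into itself, with $y_jy_k^*=c_{jk}y_k^*y_j+\delta_{jk}c_j$ for real numbers $c_{jk},c_j$. Let $\Omega=\cap_j\ker y_j$.}\\
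(i) {\it For words $V,W$ in the $y_j$ and $\omega,\omega'\in\Omega$ we have $\la V^*\omega,W^*\omega'\ra=g_{WV}\la\omega,\omega'\ra$. The number $g_{WV}$ depends only on the words and the constants, and it vanishes unless $W$ is a rearrangement of $V$.}\\
(ii) {\it If each vector of $\E$ is annihilated by all sufficiently long words, then $\E$ is the linear span of the vectors $W^*\omega$, $\omega\in\Omega$.}

\mn
{\bf Proof.} Part (i) follows by moving the $y_j$ to the right. For (ii), let $v$ be annihilated by all words of length $n+1$. Let $V,W$ run through the $N$ words of length $n$. Then $\Psi v:=(Wv)_W\in\C^N\otimes\Omega$. Define $\Phi:\C^N\otimes\Omega\to\E$ by $\Phi((\omega_V)_V)=\sum_VV^*\omega_V$. We have $\la\Phi u,v\ra=\la u,\Psi v\ra$, and $\Psi\Phi=g\otimes1$ with the hermitian matrix $g=(g_{WV})$. Hence $\Phi$ vanishes on $\ker g\otimes\Omega$, so $\Psi v$ is orthogonal to this space and lies in the range of $g\otimes1$. Thus $\Psi(v-\Phi u)=0$ for some $u$, that is, $v-\Phi u$ is annihilated by all words of length $n$. Induction on $n$ completes the proof. \ep

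\sn
We often use the case of one locally nilpotent operator $x$ with
\begin{equation}\label{osc}
xx^*-Q^2x^*x=Q-Q^{-1},\qquad Q>1 .
\end{equation}
Then $\E$ is the orthogonal sum of the {\it levels} $\E_n=x^{*n}\ker x$, and for $z\in\E_n$,
\begin{equation}\label{level}
\|xz\|=s_n\|z\|,\quad \|x^*z\|=s_{n+1}\|z\|,\quad s_n:=Q^{n-1/2}(1-Q^{-2n})^{1/2}.
\end{equation}
Let $\Hh=\oplus_{n\ge0}\Hh_n$ be the completion of $\E$. The operators $x$ and $x^*$ extend continuously to each $\Hh_n$, and their closures are weighted shifts that are adjoint to each other. We write $v_n$ for the components of $v\in\Hh$ and put $v_{-1}=0$.

\mn
{\bf Lemma 3.3} {\it In this situation let $v,w\in\Hh$. For each $n$ let $Y,Y'$ be operators in $\Hh_n$, defined on $v_n$ and $w_n$, with $\la Y'v_n,w_n\ra=\la v_n,Yw_n\ra$. Suppose that for $z=v$ and for $z=w$ the sequences
\begin{gather*}
f_n(z)=Y'z_n-xz_{n+1},\qquad g_n(z)=Yz_n-x^*z_{n-1},\\
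\varepsilon_n(z)=\max\{0,\ \|Y'z_n\|-Q^{-1}\|Yz_n\|\}
\end{gather*}
are square summable. Then $\sum_n\la f_n(v),w_n\ra=\sum_n\la v_n,g_n(w)\ra$.}

\mn
{\bf Proof.} For $z=v,w$ the definitions and (\ref{osc}) give
\begin{align*}
\|xz_{n+1}\|&\le Q^{-1}\|Yz_n\|+\varepsilon_n(z)+\|f_n(z)\|,\\
Q^{-1}\|Yz_{n+1}\|&\le\|xz_n\|+\|z_n\|+\|g_{n+1}(z)\| .
\end{align*}
Adding these, we see that the increments of $\|xz_n\|+Q^{-1}\|Yz_n\|$ are bounded above by a square summable sequence. Hence $\|xz_n\|=O(n^{1/2})$, and $\|z_n\|=O(n^{1/2}Q^{-n})$ by (\ref{level}). Consequently
$$
\sum_{n=0}^N\big(\la f_n(v),w_n\ra-\la v_n,g_n(w)\ra\big)=-\la xv_{N+1},w_N\ra=O(NQ^{-N}),
$$
which tends to $0$. \ep

\subsection{A criterion for self-adjointness}

For a $\ast$-representation $\sigma$ of $\hat\X$ we put $\sigma^{\max}:=(\sigma\lceil\X)^*$. Let $\B_j$ be the $\ast$-subalgebra of $\hat\X$ generated by $t_j$ and $K_j^{\pm1}$.

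\mn
{\bf Proposition 3.4} {\it Let $\sigma$ be a $\ast$-representation of $\hat\X$ on $\E$ such that all $\sigma(K_\mu)$ are essentially self-adjoint and all $\sigma(x_j)$ are locally nilpotent.}\\
(i) {\it If $\sigma(t_j)$ is locally nilpotent, then $(\sigma\lceil\B_j)^*$ is a $\ast$-representation.}\\
(ii) {\it If $(\sigma\lceil\B_j)^*$ is a $\ast$-representation for each $j$, then $\sigma^{\max}$ is a self-adjoint $\ast$-representation of $\X$.}

\mn
{\bf Proof.} Both $x_j$ and $t_j$ satisfy (\ref{osc}) with $Q=q_j^{-1}$. In (i) we therefore have $\sigma(X)^*=\ov{\sigma(X^*)}$ for $X=t_j,t_j^*,K_j^{\pm1}$, which gives the assertion.

(ii): The operators of $\A$ are bounded and the $\sigma(K_\mu)$ are essentially self-adjoint. So it suffices to prove that
\begin{equation}\label{sym}
\la\sigma^{\max}(F_j)v,w\ra=\la v,\sigma^{\max}(F_j^*)w\ra,\qquad v,w\in\D(\sigma^{\max}).
\end{equation}
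We use the levels $\E_n$ of $x=x_j$. They are invariant under $\B_j$. Let $\beta=(\sigma\lceil\B_j)^*$.

We first show that $v_n\in\D(\beta)$. By (\ref{inner}), the unital $\ast$-algebra generated by $x$ is stable under the actions of $K_j^{\pm1}$ and $F_j$, and hence of $E_j=-S(F_j)^*$. By (\ref{ef}), each $b\in\B_j$ is therefore a finite sum $\sum_kg_kp_k$, with $g_k\in\U$ and polynomials $p_k$ in $x,x^*$. For $z\in\E$,
$$
\la bz,v_n\ra=\la bz_n,v\ra=\sum\nolimits_k\la p_kz_n,\sigma^{\max}(g_k^*)v\ra .
$$
This is continuous in $z$, because $p_k$ is bounded on $\E_n$. Thus $v_n\in\D(\beta)$.

Put $Y=\beta(q_jK_j^{-1}t_j)$ and $Y'=\beta(q_jt_j^*K_j^{-1})$. Pairing with vectors of $\E_n$ and using (\ref{ef}), we find that $\kappa_j\sigma^{\max}(F_j)v$ and $\kappa_j\sigma^{\max}(F_j^*)v$ have the components $f_n(v)$ and $g_n(v)$ of Lemma 3.3. By (\ref{kt}) and (\ref{boson}), $YY'=q_j^2Y'Y+q_j^2\kappa_j\beta(K_j^{-2})$. Since $\beta$ is a $\ast$-representation,
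$$
\|Y'v_n\|^2=Q^{-2}\|Yv_n\|^2+q_j^2\kappa_j\|(\sigma^{\max}(K_j^{-1})v)_n\|^2 .
$$
Hence $\varepsilon_n(v)$ is square summable. The same holds for $w$, and Lemma 3.3 yields (\ref{sym}). \ep

\section{Well-behaved representations}

\subsection{The space of bounded vectors}

Let $\cS=\{\Gamma,\tau,K_{\pm\omega_1},\dots,K_{\pm\omega_r}\}$. This is a set of commuting hermitian elements.

\mn
{\bf Proposition 4.1} {\it Let $\pi$ be a well-behaved $\ast$-representation of $\X$.}\\
(i) {\it The operators $\ov{\pi(B)}$, $B\in\cS$, are self-adjoint and strongly commute. The space $\D_b$ of vectors that are bounded for all of them and for $\ov{\pi(\tau)}^{\,-1}$ is dense.}\\
(ii) {\it $\D_b$ is an invariant subspace of $\D(\pi^*)$, and $\pi^*\lceil\D_b$ extends uniquely to a $\ast$-representation $\pi_b$ of $\hat\X$ on $\D_b$.}\\
(iii) {\it Each vector of $\D_b$ is annihilated by all sufficiently long words in $x_1,\dots,x_r$, $t_1,\dots,t_r$.}\\
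(iv) {\it $\pi_b^{\max}$ is a self-adjoint $\ast$-representation. It is the largest $\ast$-representation that extends $\pi$ in the same Hilbert space.}

\mn
{\bf Proof.} We write $\ov X$ for $\ov{\pi(X)}$ and put $T=\ov\Theta$. On $\D(\pi)$ we have $\Theta\ge2$, $\Theta\ge K_{\pm\omega_i}^2$ and $\Theta\ge\Gamma\ge0$. Also $\Theta^2\ge\Gamma^2$, because $\Gamma K_{2\mu}=K_\mu\Gamma K_\mu\ge0$. By (\ref{gamma}) and Lemma 2.2(iv), $Z_i^*Z_i+Z_iZ_i^*\le C\,\Gamma$. Hence an estimate $\|Xv\|\le C\|\Theta v\|$ holds on $\D(\pi)$ for all $X$ in $\A\cup\cS\cup\{\Theta,Z_i,Z_i^*\}$. Since $\D(\pi)$ is a core for $T$, the closures $\ov X$ are defined on $\D(T)$ and satisfy the same estimate there. For elements $X_k,Y_k$ of this set it follows by continuity that
\begin{equation}\label{forms}
\sum\nolimits_kX_k^*Y_k=0\ \ \text{implies}\ \ \sum\nolimits_k\la\ov{Y_k}v,\ov{X_k}w\ra=0,\quad v,w\in\D(T).
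\end{equation}
The same is true for scalar multiples of such elements.

(i): Let $\Hh^n$ be the spectral subspace of $T$ for $[0,n]$, and let $B\in\cS$ and $v\in\Hh^n$. By (\ref{forms}), $\la\ov Bv,Tw\ra=\la Tv,\ov Bw\ra=\la\ov BTv,w\ra$ for $w\in\D(T)$. Hence $\ov Bv\in\D(T)$ and $T\ov Bv=\ov BTv$. Iteration gives $\|T^k\ov Bv\|\le Cn^{k+1}\|v\|$, so $\ov Bv\in\Hh^n$.

Thus the $\ov B$ restrict to bounded self-adjoint operators on each $\Hh^n$. By (\ref{forms}), these restrictions commute, those of $K_{\omega_i}$ and $K_{-\omega_i}$ are inverse to each other, and (\ref{theta}) holds on $\Hh^n$. It follows that the $\ov B$ are self-adjoint and strongly commute, and that $\cup_n\Hh^n$ is the space of their common bounded vectors. Lemma 3.1 shows that $\D_b$ is dense. Clearly, $\ov B\D_b\subseteq\D_b$, and $\ov\tau$ is bijective on $\D_b$.

(ii): Let $X$ be $Z_i$, $Z_i^*$ or a homogeneous element of $\A$. For $B\in\cS$ we have $BX=cXB$ with some $c>0$, by Lemmas 2.1 and 2.2. Let $v\in\D_b\cap\Hh^n$. Then (\ref{forms}) gives $\la\ov Xv,\ov Bw\ra=c\la\ov X\,\ov Bv,w\ra$ for $w\in\D(T)$. Since $\D(T)$ is a core for the self-adjoint operator $\ov B$, we get $\ov B\,\ov Xv=c\ov X\,\ov Bv$. By iteration,
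$$
\ov B^{\,k}\ov Xv=c^k\ov X\,\ov B^{\,k}v
$$
for $k\ge0$, and also for $k<0$ if $B=\tau$. As $\ov X$ is bounded on $\Hh^n$, this shows that $\ov Xv\in\D_b$. Hence $(\pi\lceil\X_1)^*$ restricts to a $\ast$-representation $\pi_1$ on $\D_b$, where $\X_1$ is the $\ast$-algebra generated by $\A$, the $K_\mu$ and the $Z_i$.

Let $g=F_i$ or $g=F_i^*$. We have $\tau g\in\X_1$, because
$$
\kappa_iaF_i=Z_iK_\rho K_i^{-1}-b_i,\qquad \tau F_i^*=(\tau F_i)^*-E_i\ang\tau .
$$
For $v\in\D(\pi)$ and $w\in\D_b$ we obtain $\la\pi(g)v,\ov\tau w\ra=\la v,\pi_1(g^*\tau)w\ra$. Since $\ov\tau\D_b=\D_b$, the operator $\pi(g)^*$ is defined on $\D_b$ and leaves it invariant. So $\D_b$ is an invariant subspace of $\D(\pi^*)$. For $v,w\in\D_b$,
$$
\la\pi^*(g)v,\ov\tau w\ra=\la\pi_1(\tau g)v,w\ra=\la v,\pi_1(g^*\tau)w\ra=\la v,\pi^*(g^*)\ov\tau w\ra .
$$
Thus $\pi^*\lceil\D_b$ is a $\ast$-representation. It extends to $\hat\X$, because $\tau$ acts bijectively and the cross relations for $\tau^{-1}$ follow from those for $\tau$.

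(iii): Put $L=\Gamma\tau^{-2}K_{2\rho}$. On $\D_b$ it acts as a function of the operators in (i), and each $v\in\D_b$ is bounded for $L$. By (\ref{gamma}), $\Gamma\ge mZ_0^*Z_0=m\tau K_{-2\rho}$ on $\D_b$, where $m=m_{v_\rho}>0$. Since $\tau\le1$, this gives $L\ge m$. By Lemmas 2.1 and 2.2, $Ly=q_j^2\,yL$ for $y=x_j$ and for $y=t_j$. For a word $W$ of length $n$ we therefore have
$$
m^k\|Wv\|^2\le\la L^kWv,Wv\ra\le q^{2nk}\|L^kv\|\,\|W^*Wv\|\le q^{2nk}C^{k+1}\|W^*Wv\| ,
$$
where $C$ depends only on $v$. If $q^{2n}C<m$, letting $k\to\infty$ gives $Wv=0$.

(iv): The first assertion follows from (iii) and Proposition 3.4. Since $\pi_b\lceil\X\subseteq\pi^*$, we have $\pi\subseteq\pi_b^{\max}$. Let $\pi'\supseteq\pi$ be a $\ast$-representation in the same Hilbert space. An essentially self-adjoint operator has the same closure as any of its symmetric extensions. Hence $\pi'$ is well-behaved and has the same space $\D_b$. From $\pi'^*\subseteq\pi^*$ we get $\pi_b'=\pi_b$, and so $\pi'\subseteq\pi_b^{\max}$. \ep

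\subsection{The series $\pi_H$ and the classification theorem}

Let $\Xi={\rm Hom}(P,\R^\times)$. For $\nu\in P$ define $q^\nu\in\Xi$ by $q^\nu(\mu)=q^{(\mu,\nu)}$. The set
$$
\Sigma=\{\chi\in\Xi\,;\ q_i<|\chi(\alpha_i)|\le1,\ i=1,\dots,r\}
$$
is a relatively compact fundamental domain for the subgroup $q^P$, and each compact subset of $\Xi$ meets only finitely many of its translates. For a well-behaved representation we denote by $e$ the joint spectral measure of the operators $\ov{\pi(K_{\omega_i})}$, regarded as a spectral measure on $\Xi$.

An {\it admissible family} on a Hilbert space $\K$ is a family $H=(H_\mu)_{\mu\in P}$ of the form $H_\mu=\int_\Sigma\chi(\mu)\,de_0(\chi)$, where $e_0$ is a spectral measure on $\Sigma$. The $H_\mu$ are bounded and self-adjoint, and $H_\mu H_\nu=H_{\mu+\nu}$. Let $\F\subseteq L^2(G_q)$ be the space $\D_b$ of the Heisenberg representation. By Lemma 2.2(v), the formula
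$$
\sigma_H(X)=(\pi_h)_b(X)\otimes H_\mu,\qquad X\in\hat\X_\mu,
$$
defines a $\ast$-representation of $\hat\X$ on the algebraic tensor product $\F\otimes\K$. By (\ref{ef}), the generators of $\X$ act as
\begin{align*}
\sigma_H(y)&=y\otimes1\quad(y\in\A),\qquad\quad \sigma_H(K_\mu)=K_\mu\otimes H_\mu,\\
\sigma_H(E_i)&=E_i\otimes1+\kappa_i^{-1}x_i^*K_i\otimes(1-H_{\alpha_i}),\\
\sigma_H(F_i)&=F_i\otimes H_{-\alpha_i}+\kappa_i^{-1}x_i\otimes(H_{-\alpha_i}-1).
\end{align*}
We define $\pi_H:=\sigma_H^{\max}$. Its Hilbert space is $L^2(G_q)\otimes\K$. If $\K=\C$, then $H$ is a point $\chi\in\Sigma$ and we write $\pi_\chi$.

\mn
{\bf Theorem 4.2} (i) {\it Each $\pi_H$ is a well-behaved self-adjoint $\ast$-representation of $\X$. For the trivial character, $\pi_\chi=\pi_h$.}\\
(ii) {\it Let $\pi$ be any $\ast$-representation of $\X$ such that $\pi(\Theta)$ is essentially self-adjoint. Then $\pi$ has a unique self-adjoint extension in its Hilbert space, and this extension is unitarily equivalent to some $\pi_H$. In particular, a self-adjoint representation belongs to the series $\pi_H$ if and only if it is well-behaved.}\\
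(iii) {\it The bounded operators intertwining $\pi_H$ and $\pi_{H'}$ are the operators $1\otimes A$, where $A:\K\to\K'$ is bounded and $AH_\mu=H_\mu'A$ for all $\mu$. Hence $\pi_H$ and $\pi_{H'}$ are unitarily equivalent if and only if $H$ and $H'$ are, and the irreducible members of the series are the mutually inequivalent representations $\pi_\chi$, $\chi\in\Sigma$.}

\mn
{\bf Proof.} {\bf 1. Step:} The operators $\sigma_H(x_j)$ and $\sigma_H(t_j)$ are locally nilpotent by Proposition 4.1(iii). Since $\sigma_H(\Gamma)=\Gamma\otimes H_{-2\rho}$, each vector of $\F\otimes\K$ is bounded for $\sigma_H(\Theta)$, and likewise for $\sigma_H(K_\mu)$. So these operators are essentially self-adjoint. By Proposition 3.4, $\pi_H$ is a self-adjoint $\ast$-representation. It is well-behaved, because $\pi_H(\Theta)$ is a symmetric extension of $\sigma_H(\Theta)$. Since $\pi_h$ is self-adjoint, Proposition 4.1(iv) gives $(\pi_h)_b^{\max}=\pi_h$. This proves (i).

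\sn
{\bf 2. Step:} Let $\pi$ be well-behaved. We describe $\pi_b$ in terms of the space
$$
\Omega=\{v\in\D_b\,;\ x_jv=t_jv=0,\ j=1,\dots,r\}.
$$
By Lemma 2.2 and Proposition 4.1(iii), Lemma 3.2 applies to the $2r$ operators $x_j,t_j$. Thus $\D_b$ is spanned by the vectors $W^*\omega$, where $W$ is a word in these operators and $\omega\in\Omega$. The space $\Omega$ is invariant under $K_\mu$, $a_\lambda$ and $a_\lambda^*$ for all $\mu,\lambda\in P$, since these elements commute with $x_j$ and $t_j$ up to scalars.

For $\lambda\in P_+$, (F2) and Lemma 2.2(i) give $1=a_\lambda(\sum_\eta p_\eta p_\eta^*)a_\lambda^*$. By (\ref{boson}), $\sum_\eta p_\eta p_\eta^*$ acts on $\Omega$ as a positive scalar that does not depend on $\pi$. By multiplicativity,
\begin{equation}\label{norm}
a_\lambda^*\omega=\gamma_\lambda\,a_{-\lambda}\omega,\qquad \omega\in\Omega,\ \lambda\in P,
\end{equation}
with numbers $\gamma_\lambda>0$ independent of $\pi$.

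The projections $e(J)$, $J\subseteq\Xi$ a Borel set, leave $\D_b$ invariant. If $X\in\hat\X$ and $K_\mu X=q^{(\mu,\nu)}XK_\mu$ for all $\mu$, then
\begin{equation}\label{shift}
Xe(J)=e(q^\nu J)X\quad\text{on }\D_b .
\end{equation}
Indeed, for $v,w\in\D_b$ the measures $\la e(\cdot)v,X^*w\ra$ and $\la e(q^\nu\,\cdot)Xv,w\ra$ have compact support and the same moments.

By (\ref{shift}), $\Omega$ is invariant under all $e(J)$. Put $\K_0=e(\Sigma)\Omega$. Then $a_\lambda\K_0=e(q^\lambda\Sigma)\Omega$. Since vectors of $\D_b$ have compact spectral support, $\Omega$ is the algebraic orthogonal sum of the spaces $a_\lambda\K_0$, $\lambda\in P$. The restrictions of the $K_\mu$ to $\K_0$ extend to an admissible family $H$ on the closure $\K$ of $\K_0$.

We have shown that $\D_b$ is spanned by the vectors $W^*a_\lambda\zeta$, $\zeta\in\K_0$, and that
\begin{equation}\label{gram}
\la V^*a_\lambda\zeta,W^*a_{\lambda'}\zeta'\ra=g_{WV}\,\delta_{\lambda\lambda'}\,\gamma_\lambda\,\la\zeta,\zeta'\ra .
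\end{equation}
By the commutation relations and (\ref{norm}), each of the elements $x_j$, $x_j^*$, $t_j$, $t_j^*$, $a_\mu$, $a_\mu^*$ maps $W^*a_\lambda\zeta$ to a linear combination of vectors $V^*a_{\lambda'}\zeta$ with the same $\zeta$. The coefficients depend neither on $\zeta$ nor on $\pi$. The element $K_\mu$ maps $W^*a_\lambda\zeta$ to $W^*a_\lambda H_\mu\zeta$ times a power of $q$ that depends only on $W,\lambda,\mu$. These elements together generate $\hat\X$.

\sn
{\bf 3. Step:} Consider $\pi=\pi_h$. Here $e$ is concentrated on $q^P$, so $H_\mu=1$. We show that $\dim\K_0=1$. Let $p_0$ be the projection onto a unit vector $\zeta_0\in\K_0$. By Step 2, $W^*a_\lambda\zeta\mapsto W^*a_\lambda p_0\zeta$ defines a non-zero orthogonal projection $p$ that leaves $\F$ invariant and commutes with $(\pi_h)_b$. Hence $p$ leaves the domain of $(\pi_h)_b^{\max}=\pi_h$ invariant and commutes with $\pi_h$. Then $p1$ is a $\U$-invariant vector, so it is a multiple of $1$ by the Peter--Weyl decomposition. Since $1$ is cyclic for $\A$, we get $p=1$. Thus $\K_0=\C\zeta_0$.

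\sn
{\bf 4. Step:} Let $\pi$ again be an arbitrary well-behaved representation. By Steps 2 and 3, the map
$$
W^*a_\lambda\zeta_0\otimes\zeta\longmapsto W^*a_\lambda\zeta
$$
is a well defined isometry of $\F\otimes\K_0$ onto $\D_b$ that carries $\sigma_H$ into $\pi_b$. For fixed $X$ and $z\in\F$, the vector $\sigma_H(X)(z\otimes\zeta)$ depends continuously on $\zeta$. So $\sigma_H(X)$ and its restriction to $\F\otimes\K_0$ have the same adjoint. Hence $\pi_b^{\max}$ is unitarily equivalent to $\pi_H$. Together with Proposition 4.1(iv) this proves (ii).

\sn
{\bf 5. Step:} For $\pi=\pi_H$, the representation $\pi_b$ extends $\sigma_H$, and $\K_0$ contains $\zeta_0\otimes\K$. By (\ref{gram}), $\K_0$ is orthogonal to $W^*a_\lambda\zeta_0\otimes\K$ unless $W$ is empty and $\lambda=0$. Hence $\K_0=\zeta_0\otimes\K$.

A bounded intertwiner from $\pi_H$ to $\pi_{H'}$ intertwines the self-adjoint operators of Proposition 4.1(i), and so their spectral measures. It therefore maps the spaces $\D_b$, $\Omega$ and $\K_0$ of $\pi_H$ into those of $\pi_{H'}$ and intertwines the actions of $\hat\X$. Its restriction to $\K_0$ defines an operator $A$ with $AH_\mu=H_\mu'A$, and the intertwiner equals $1\otimes A$ on $\F\otimes\K$. Conversely, if $AH_\mu=H_\mu'A$, then $1\otimes A^*$ intertwines $\sigma_{H'}$ and $\sigma_H$, so $1\otimes A$ intertwines $\pi_H$ and $\pi_{H'}$. Finally, the $H_\mu$ commute, so their commutant is $\C$ exactly when $\dim\K=1$. \ep

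\sn
For $G=SU(2)$ a character $\chi$ is given by $\chi(\omega_1)=\epsilon H$ with $\epsilon=\pm1$ and $H>0$. It lies in $\Sigma$ if and only if $H\in(q^{1/2},1]$, as in [SW1], Subsection 6.2.

\subsection{A uniqueness theorem for the Heisenberg representation}

We say that $v\in\D(\pi)$ has {\it integral weight} if there is $\nu\in P$ such that $\pi(K_\mu)v=q^{(\mu,\nu)}v$ for all $\mu\in P$.

\mn
{\bf Theorem 4.3} {\it Let $\pi$ be a $\ast$-representation of $\cO(G_q)\rtimes\U_q(\g)$.}\\
(i) {\it Suppose that $\pi$ is self-adjoint. Then $\pi$ is unitarily equivalent to a direct sum of copies of $\pi_h$ if and only if $\pi(\Theta)$ is essentially self-adjoint and the spectral measure $e$ is concentrated on $q^P$.}\\
(ii) {\it If $\D(\pi)$ is spanned by vectors of integral weight and $\pi(\Gamma)$ is essentially self-adjoint, then $\pi$ extends in its Hilbert space to a direct sum of copies of $\pi_h$.}\\
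(iii) {\it An irreducible well-behaved self-adjoint representation is unitarily equivalent to $\pi_h$ if and only if its domain contains a non-zero vector of integral weight.}

\mn
{\bf Proof.} (i): The measure $e$ of $\pi_H$ is concentrated on $q^P$ if and only if $H_\mu=1$ for all $\mu$. In this case $\pi_H$ is the direct sum of $\dim\K$ copies of $\pi_h$, because the adjoint of a direct sum is the direct sum of the adjoints. Now apply Theorem 4.2.

(ii): The weight spaces are orthogonal and invariant under $\Gamma$, and on each of them $\Theta-\Gamma$ is a real scalar. An algebraic orthogonal sum of symmetric operators is essentially self-adjoint if and only if all summands are. Hence $\pi$ is well-behaved, and (i) applies to its self-adjoint extension.

(iii): The measure $e$ of $\pi_\chi$ is concentrated on the coset $q^P\chi$, which meets $q^P$ only for trivial $\chi\in\Sigma$. \ep

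\mn
{\bf Remark 4.4} Theorem 5.5 of [SW1] is a special case. An integrable representation is self-adjoint, by the argument given for $\pi_h$. The element $\Theta$ leaves each $\U$-isotypic component invariant, since $\Gamma$ commutes with $\U$. It is bounded there, since $\Theta\in\A\,\U$. Hence integrable representations satisfy the conditions of Theorem 4.3(i). The irreducibility of $\pi_h$ is contained in Theorem 4.2(iii).

\section{A self-adjoint representation that is not well-behaved}

We now show that the assumptions on $\Theta$ and $\Gamma$ cannot be omitted from Theorems 4.2(ii) and 4.3(i),(ii).

\mn
{\bf Theorem 5.1} {\it For every $G$ there is a $\ast$-representation of $\X$ whose domain is spanned by vectors of integral weight and whose adjoint $\pi$ is a self-adjoint $\ast$-representation having no non-zero well-behaved self-adjoint subrepresentation. In particular, $\pi$ is not well-behaved and contains no copy of $\pi_h$ or of any $\pi_\chi$.}

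\mn
{\bf Proof.} {\bf 1. Step:} We construct a $\ast$-representation $\sigma$ of $\hat\X$. Fix $i$ and put $Q=q_i^{-1}$. Define an operator $M$ on $\F$ by
$$
M\,W^*a_\lambda\zeta_0=q^{-(\alpha_i,\,\nu(W))}\,W^*a_\lambda\zeta_0 ,
$$
where $\nu(W)$ is the sum of the roots $\alpha_j$ over all letters $t_j$ of $W$. By (\ref{gram}) and Lemma 3.2(i), $M$ is well defined and symmetric. Its eigenvalues are integer powers of $Q$, it commutes with $\hat\A$ and with the $K_\mu$, and
\begin{equation}\label{tm}
t_jM=q^{-(\alpha_i,\alpha_j)}Mt_j .
\end{equation}
On the linear span $\E'$ of the standard basis $\{\epsilon_m\}$ of $\ell^2(\Z)$ put
$$
B\epsilon_m=Q^m\epsilon_{m-1},\qquad D_\mu\epsilon_m=q^{-m(\mu,\alpha_i)}\epsilon_m .
$$
Then $BB^*=Q^2B^*B$ and $D_\mu B=q^{(\mu,\alpha_i)}BD_\mu$. On $\E=\F\otimes\E'$ we let $y\in\hat\A$ act as $y\otimes1$ and set
$$
K_\mu'=K_\mu\otimes D_\mu,\qquad t_j'=t_j\otimes1+\delta_{ij}\,M\otimes B .
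$$
The $t_j'$ commute with $\hat\A$ and satisfy (\ref{kt}) with the $K_\mu'$. They also satisfy (\ref{boson}): the terms linear in $B$ or $B^*$ cancel by (\ref{tm}), and the quadratic terms cancel since $BB^*=Q^2B^*B$. Define $E_j'$ and $F_j'$ by (\ref{ef}) with $t_j'$ and $K_j'$ in place of $t_j$ and $K_j$. Then $F_j'^*=E_j'K_j'^{-1}$ on $\E$. The relations with the $K_\mu'$ are clear. The cross relations follow from (\ref{inner}) and by taking adjoints, and the relation for $[E_j',F_k']$ follows from (\ref{comm}).

It remains to verify the Serre relations. Let $\mathsf S$ be one of the Serre polynomials. If two families satisfy $A_jC_k=q^{-(\alpha_j,\alpha_k)}C_kA_j$ for all $j,k$, then
\begin{equation}\label{serre}
\mathsf S((A_j+C_j)_j)=\mathsf S((A_j)_j)+\mathsf S((C_j)_j).
\end{equation}
This is the identity by which the comultiplication respects the Serre relations ([Ja], Lemma 4.10). In $\hat\X$ we have $\mathsf S((E_j)_j)=0$. By (\ref{ef}), its components of lowest and highest degree in the grading of Lemma 2.2(v) give $\mathsf S((t_j)_j)=0$ and $\mathsf S((x_j^*K_j)_j)=0$. As the $D_\mu$ commute, $\mathsf S((x_j^*K_j')_j)=0$. Each monomial of $\mathsf S$ contains two different indices, so $\mathsf S((\delta_{ij}M\otimes B)_j)=0$. Hence (\ref{tm}) and (\ref{serre}) give $\mathsf S((t_j')_j)=0$. Now we apply (\ref{serre}) to the two summands of $E_j'$, which are multiples of $t_j'$ and $x_j^*K_j'$, and obtain $\mathsf S((E_j')_j)=0$. The relations for the $F_j'$ follow by taking adjoints.

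Thus we have a $\ast$-representation $\sigma$ of $\hat\X$ with $\sigma(t_j)=t_j'$. Its domain $\E$ is spanned by vectors of integral weight.

\sn
{\bf 2. Step:} We show that $\pi:=\sigma^{\max}$ is a self-adjoint $\ast$-representation. The $\sigma(K_\mu)$ are diagonal, and all $\sigma(x_j)$ and all $t_j'$ with $j\ne i$ are locally nilpotent. By Proposition 3.4 it suffices to prove that $\beta:=(\sigma\lceil\B_i)^*$ is a $\ast$-representation.

We apply Lemma 3.3 to $x=-t_i\otimes1$. Let $Y'$ and $Y$ be the closures of $M\otimes B$ and $M\otimes B^*$. They preserve the levels of $x$. They are orthogonal sums of weighted shifts, so they are adjoint to each other and have the same domain, on which $\|Y'z\|=Q^{-1}\|Yz\|$. Let $v\in\D(\beta)$. Since $x$ and $x^*$ are bounded on each level, pairing with vectors of $\E_n$ shows that $v_n\in\D(Y)$ and that $\beta(t_i)v$ and $\beta(t_i^*)v$ have the components $f_n(v)$ and $g_n(v)$. Lemma 3.3 gives $\la\beta(t_i)v,w\ra=\la v,\beta(t_i^*)w\ra$ for $v,w\in\D(\beta)$, as required.

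\sn
{\bf 3. Step:} We show that $\beta(t_i)$ is injective. Suppose that $0\ne\omega\in\D(\beta)$ and $\beta(t_i)\omega=0$. For a unit vector $z\in\F$ with $t_iz=0$ and $Mz=Q^lz$, let $z_N$ be the normalization of $t_i^{*N}z$. Then $t_iz_N=s_Nz_{N-1}$ by (\ref{level}), and $Mz_N=Q^{2N+l}z_N$. The vectors $z_N\otimes\epsilon_m$ obtained from all such $z$ span $\E$. So we can choose $z$ and $n\in\Z$ such that the numbers
$$
u_N^{(k)}=\la\beta(t_i^*)^k\omega,\ z_N\otimes\epsilon_{n+k-N}\ra,\qquad N,k\ge0,
$$
do not all vanish for $k=0$. For each $k$ they are square summable in $N$. The formula for $t_i'$ gives
\begin{align*}
0&=s_{N+1}u_{N+1}^{(0)}+Q^{N+l+n}u_N^{(0)},\\
u_N^{(k+1)}&=s_Nu_{N-1}^{(k)}+Q^{N+l+n+k+1}u_N^{(k)} .
\end{align*}
Put $\vartheta=Q^{l+n-1/2}$. Since $\prod_{N\ge1}(1-Q^{-2N})>0$, the first equation shows that $(-\vartheta)^{-N}u_N^{(0)}$ tends to a limit $C_0\ne0$ as $N\to\infty$. By the second equation and induction, $(-\vartheta Q^k)^{-N}u_N^{(k)}$ tends to a limit $C_k$, where
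$$
C_{k+1}=Q^{1/2}\big(\vartheta Q^{k+1}-(\vartheta Q^{k+1})^{-1}\big)\,C_k .
$$
Because $l$ and $n$ are integers, $\vartheta Q^{k+1}\ne1$. Hence $C_k\ne0$ for all $k$. When $\vartheta Q^k>1$, this contradicts square summability.

\sn
{\bf 4. Step:} Suppose that $\pi'$ is a non-zero well-behaved self-adjoint subrepresentation of $\pi$. Its space $\D_b$ lies in $\D(\pi'^*)=\D(\pi')\subseteq\D(\pi)$. For $v\in\D_b$ and $w\in\E$, the equation $\la\pi_b'(X)v,w\ra=\la v,\sigma(X^*)w\ra$ holds for $X\in\X$. Hence it holds for $X=\tau^{-1}$, and so for all $X\in\hat\X$. Thus $\D_b\subseteq\D(\beta)$ and $\pi_b'(t_i)\subseteq\beta(t_i)$. But $\pi_b'(t_i)$ is locally nilpotent by Proposition 4.1(iii), which contradicts Step 3. \ep

\end{document}
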